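\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A_\bullet}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathbf g}
\newcommand{\z}{\mathbf z}
\newcommand{\hy}{\hat y}
\newcommand{\tB}{\tilde B}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\ScatFan}{ScatFan}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
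\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}

\title{Dominance phenomena beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading described four phenomena that tend to occur when an exchange matrix $B$ dominates an exchange matrix $B'$.
He and Viel established them for $B$ acyclic of finite type.
We show that for every acyclic $B$, the scattering fan of $B$ refines that of $B'$ if and only if $B$ dominates $B'$, and that this property characterizes acyclic matrices.
For every acyclic $B$, we show that Reading's map is an injective, $\g$-vector-preserving homomorphism of principal-coefficients cluster algebras, and we determine which cluster variables it sends to cluster variables.
The two phenomena concerning mutation fans and mutation-linear maps, which can fail in wild type, are extended to affine type.
\end{abstract}

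\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
Let $B=[b_{ij}]$ and $B'=[b'_{ij}]$ be \newword{exchange matrices} (skew-symmetrizable integer matrices) on the same finite index set $I$.
Then $B$ \newword{dominates} $B'$ if each $b'_{ij}$ lies weakly between $0$ and $b_{ij}$.
The two matrices need not have the same skew-symmetrizer.
We draw an arrow $i\to j$ when $b_{ij}>0$, and call $B$ \newword{acyclic} if there is no oriented cycle.
An edge $\{i,j\}$ is \newword{changed} if $(b_{ij},b_{ji})\neq(b'_{ij},b'_{ji})$.

Reading \cite{dom} found that dominance is often accompanied by the following phenomena.
\begin{enumerate}
\item The identity map $\R^B\to\R^{B'}$ is mutation-linear.
\item The mutation fan $\F_B$ refines $\F_{B'}$.
\item The scattering fan $\ScatFan(B)$ refines $\ScatFan(B')$.
\item A certain map $\nu_\z$ is an injective, $\g$-vector-preserving homomorphism $\A(B')\to\A(B)$ of principal-coefficients cluster algebras.
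Less often, it also sends ray theta functions to ray theta functions.
\end{enumerate}
All four occur when $B$ is acyclic of finite type \cite[Theorems~1.1, 1.5, 1.11 and~1.16]{dom}, the last being joint work with Viel \cite{Viel}.
The purpose of this paper is to go beyond finite type.
We begin with Phenomenon~3, because the other results use it.

\subsection{Scattering fans}
One fan \newword{refines} another if each of its cones lies in a cone of the other.
Our main result settles Phenomenon~3 for acyclic matrices.

\begin{theorem}\label{scat acyclic}
Suppose $B$ is acyclic and $B'$ is any exchange matrix of the same size.
Then $\ScatFan(B)$ refines $\ScatFan(B')$ if and only if $B$ dominates $B'$.
\end{theorem}

The $2\times2$ case is \cite[Theorem~1.15]{dom}, proved there assuming that every ray in the irrational cone is a cone of the scattering fan.
(For later work on that hypothesis, see \cite{GL}.)
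Our proof does not use it.
The method also allows oriented cycles, as long as they are left alone.

\begin{theorem}\label{scat cycles}
Suppose $B$ dominates $B'$ and no changed edge lies on an oriented cycle of $B$.
If $B$ and $B'$ have a common skew-symmetrizer, for example if both are skew-symmetric, then $\ScatFan(B)$ refines $\ScatFan(B')$.
\end{theorem}

Without a common skew-symmetrizer, we obtain the same conclusion after a diagonal rescaling of each fan (Theorem~\ref{orders}).
The next theorem shows that the remaining hypotheses cannot be dropped.

\begin{theorem}\label{necessary}
Let $B$ and $B'$ be exchange matrices of the same size.
\begin{enumerate}
\item If $\ScatFan(B)$ refines $\ScatFan(B')$, or if $\F_B$ refines $\F_{B'}$, then $B$ dominates $B'$.
\item If $B'$ is obtained from $B$ by erasing one edge of a chordless oriented cycle, then neither refinement holds.
\end{enumerate}
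\end{theorem}

A shortest oriented cycle is chordless.
Thus Phenomenon~3 occurs for every $B'$ dominated by $B$ if and only if $B$ is acyclic.

\subsection{Mutation-linear maps and mutation fans}
Phenomena~1 and~2 fail for some acyclic matrices, already for wild $2\times2$ matrices \cite[Theorems~1.4 and~1.9]{dom}.
By combining our results with work of Reading and Stella \cite{affscat,affuniv}, we show that they persist in affine type.
(An exchange matrix is of \newword{affine type} if it is mutation-equivalent to an acyclic matrix with affine Cartan matrix.)

\begin{theorem}\label{affine}
Suppose $B$ is of finite or affine type, $B$ dominates $B'$, and no changed edge lies on an oriented cycle of $B$.
Then $\F_B$ refines $\F_{B'}$ and the identity map $\R^B\to\R^{B'}$ is mutation-linear.
\end{theorem}

By Theorem~\ref{necessary}, a matrix of finite or affine type exhibits Phenomena~1 and~2 for all the matrices it dominates exactly when it is acyclic.
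We have not classified the pairs of wild type that exhibit these two phenomena.

\subsection{Ring homomorphisms between cluster algebras}
Write $x_i$ and $y_i$ for the initial cluster variables and coefficients of $\A(B)$, and use primes for $\A(B')$.
As in \cite{dom}, the coefficients are not inverted.
Let $z_k$ be the theta function for $B$ whose $\g$-vector is the $k$th column of $B-B'$.
The map $\nu_\z$ is the substitution $x'_k\mapsto x_k$, $y'_k\mapsto y_kz_k$.

\begin{theorem}\label{hom}
If $B$ is acyclic and dominates $B'$, then $\nu_\z$ is an injective, $\g$-vector-preserving ring homomorphism from $\A(B')$ to $\A(B)$.
\end{theorem}

\begin{theorem}\label{variables}
Suppose $B$ is acyclic and dominates $B'$, and let $x'$ be a cluster variable of $\A(B')$.
Then $\nu_\z(x')$ is a cluster variable of $\A(B)$ if and only if the $\g$-vector of $x'$ lies in the $\g$-vector fan of $B$.
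\end{theorem}

In finite type the $\g$-vector fan is complete, so we recover the theorem of Reading and Viel with no case analysis or computer verification.
In affine type, just one ray of the scattering fan is outside the $\g$-vector fan \cite{affscat}, so at most one cluster variable is not sent to a cluster variable.
The last paragraph of \cite[Section~5]{dom} anticipates that all of Phenomenon~4 extends to surfaces of affine type.
Example~\ref{affine ex} shows that its second part does not: the exceptional cluster variable need not be sent to a theta function.

\subsection{Related work}
For skew-symmetric acyclic matrices, the walls for $B'$ lie in walls for $B$ by Bridgeland's description of walls via semistable representations \cite{Bridgeland}, because a representation of a subquiver is a representation of the quiver.
That argument does not apply when there are oriented cycles or different skew-symmetrizers.
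We instead realize $B'$ as a principal submatrix of an infinite, tree-like cover of $B$.
This cover is a variant of the unfolding of Huang and Li \cite{HL}.
The behavior of scattering diagrams under finite coverings is studied in \cite{MQ,CMQ}, and positivity is used in \cite{Fei} in a way similar to ours.

We also compare the scattering fans of an acyclic $B$ and its Langlands dual $-B^T$.
For this we use the classical duality given by skew group algebras \cite{RR,Hubery}.
A related comparison of theta functions, under an integrality hypothesis, appears in \cite{CMMM}.
The generators of $\A(B)$ used for Theorem~\ref{hom} come from \cite[Section~16]{GLS} and \cite{BN}.

\medskip\noindent\textbf{Plan for the rest of the paper.}
Section~\ref{prelim sec} collects what we need about scattering diagrams.
Theorems~\ref{scat acyclic}--\ref{necessary} are proved in Section~\ref{scat sec}, Theorem~\ref{affine} in Section~\ref{mut sec}, and Theorems~\ref{hom} and~\ref{variables} in Section~\ref{hom sec}.

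\section{Cluster scattering diagrams}\label{prelim sec}
Fix a positive rational diagonal matrix $D=\operatorname{diag}(d_i)$ with $DB$ skew-symmetric.
Write $B_J$ for the principal submatrix on $J\subseteq I$, write $[a]_+=\max(a,0)$, and put $|n|=\sum_in_i$ for $n\in\N^I$.
Let $\hy_j=y_j\prod_ix_i^{b_{ij}}$.

We work with the transposed fan $\ScatFan^T(B)=\ScatFan(B^T)$, which contains the $\g$-vector fan of $B$ as a subfan \cite{GHKK,scatfan,scatcomb}.
Transposition preserves the hypotheses of Theorems~\ref{scat acyclic} and~\ref{scat cycles}, so nothing is lost.
In place of the $\g$-vector coordinates $\lambda$, we often use the coordinates $\theta=D\lambda$, and we write
\[\cS(B)=D\cdot\ScatFan^T(B).\]

\subsection{Walls and their orders}
In the coordinates $\theta$, a wall consists of a closed polyhedral cone of codimension $1$ contained in $n^\perp=\{\theta:\theta\cdot n=0\}$, for some nonzero $n\in\N^I$, together with a function $f$.
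By the positivity theorem \cite[Theorem~1.13]{GHKK}, we can represent the cluster scattering diagram by walls with $f=(1+\hy^n)^c$, where $c$ is a positive integer and $n$ need not be primitive.
We always use such a representative.
It has minimal support, since no cancellation is possible.
The \newword{order} of the wall is $|n|$, and there are finitely many walls of each order.
Define
\[\ell_B(\theta)=\text{the least order of a wall containing }\theta,\]
with $\ell_B(\theta)=\infty$ if no wall contains $\theta$.

Crossing the wall from $\theta\cdot n<0$ to $\theta\cdot n>0$ acts on $R=\Q[x_i^{\pm1}][[y_i]]$ by fixing the $y_i$ and sending $x_i$ to $x_if^{-\kappa d_in_i}$.
Here $\kappa>0$ makes $\kappa Dn$ a primitive integer vector.
Let $\partial_n$ be the derivation that kills the $y_i$ and sends $x_i$ to $d_in_ix_i\hy^n$.
Then $[\partial_n,\partial_m]=(n\cdot DBm)\,\partial_{n+m}$.
Wall-crossings lie in the group $G_B$ obtained by exponentiating the completed span of the $\partial_n$.
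Let $g_B\in G_B$ be the path-ordered product from the negative orthant to the positive orthant.

Let $\mathfrak g$ be any complete Lie algebra graded by $\N^I\setminus\{0\}$, and let $\theta\in\R^I$.
Every $h\in\exp\mathfrak g$ factors uniquely as $h=h_-^\theta h_0^\theta h_+^\theta$, where the logarithms of the factors are supported in the degrees $n$ with $\theta\cdot n<0$, $\theta\cdot n=0$ and $\theta\cdot n>0$ respectively.
By uniqueness, this factorization is compatible with graded subalgebras and graded homomorphisms.
Uniqueness also shows that, for fixed $k$ and all $\theta'$ sufficiently close to $\theta$,
\begin{equation}\label{local}
h_0^{\theta'}=(h_0^\theta)_0^{\theta'}\quad\text{modulo degrees }|n|>k.
\end{equation}

\begin{lemma}\label{positive}
Let $g=g_B$ and $\ell=\ell_B(\theta)$.
Modulo any given degree, $g_0^\theta$ is a product of crossings of walls containing $\theta$.
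Thus $g_0^\theta=1$ if $\ell=\infty$.
Otherwise
\[\log g_0^\theta=-\sum_{|n|=\ell}\kappa_n\partial_n+\text{terms of higher degree},\]
where the $\kappa_n$ are nonnegative and not all zero.
\end{lemma}
\begin{proof}
Work modulo degrees greater than $k$.
A generic line close and parallel to $t\mapsto\theta+t(1,\ldots,1)$ crosses walls only from the negative side to the positive side.
It crosses first walls with $\theta\cdot n>0$, then walls containing $\theta$, and then walls with $\theta\cdot n<0$.
The middle group of crossings is therefore $g_0^\theta$.
This proves everything except that some $\kappa_n$ is nonzero.
For that, take $k=\ell$ and let $\theta'$ be a general point, near $\theta$, of a wall of order $\ell$ containing $\theta$.
Then $g_0^{\theta'}\neq1$, so $g_0^\theta\neq1$ by \eqref{local}.
\end{proof}

\subsection{Submatrices}
For $h\in G_B$, let $\psi_n(h)$ be the coefficient of $\partial_n$ in $\log h_0^\theta$ at $\theta=DBn$.
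These numbers record the incoming walls.
By \cite[Proposition~1.20 and Theorem~1.21]{GHKK}, they determine $h$, and $g_B$ is characterized as follows.
If $n$ is a multiple of a unit vector $e_i$, then $\psi_n(g_B)$ is the coefficient of $\partial_n$ in the logarithm of the crossing of $(e_i^\perp,1+\hy_i)$.
Otherwise $\psi_n(g_B)=0$.

For $J\subseteq I$, let $g_J\in G_B$ be the image of $g_{B_J}$ under $\partial_n\mapsto\partial_n$.
It fixes $x_i$ for $i\notin J$.
For $i\in J$, it multiplies $x_i$ by a power series in $(\hy_j:j\in J)$ whose coefficients depend only on $B_J$.
Part (1) of the next lemma is well known; see \cite{Muller}.

\begin{lemma}\label{sub}
Let $I=J\sqcup K$.
\begin{enumerate}
\item Setting $y_k=0$ for all $k\in K$ turns $g_B$ into $g_J$.
\item If $b_{jk}\ge0$ for all $j\in J$ and $k\in K$, then $g_B=g_Kg_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The specialization in (1) is a graded homomorphism and does not change $\psi_n$ for $n$ supported in $J$.
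The characterization above now gives (1).

For (2), we show that $\psi_n(g_Kg_J)=\psi_n(g_B)$ for all $n$.
Write $n=n_J+n_K$ according to supports and put $\theta=DBn$.
Then $\theta\cdot n_J=n_J\cdot DBn_K\ge0$.
The elements $g_Kg_J$ and $g_K(g_J)^\theta_-(g_J)^\theta_0$ have the same middle factor, and the second lies in the graded subgroup supported in degrees $m$ with $\theta\cdot m_J\le0$.
So if $\theta\cdot n_J>0$, then $\psi_n(g_Kg_J)=0=\psi_n(g_B)$.
If $\theta\cdot n_J=0$, then no edge joins the supports of $n_J$ and $n_K$.
After we set $y_i=0$ for $i$ outside the support of $n$, the elements $g_J$ and $g_K$ lie in commuting graded subgroups.
Hence $\psi_n(g_Kg_J)=\psi_n(g_K)+\psi_n(g_J)=\psi_n(g_B)$.
\end{proof}

\subsection{From walls to fans}
We recall the definition of the scattering fan from \cite{scatfan}.
A \newword{rampart} is the union of all walls in a given hyperplane.
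Two points are equivalent if they are joined by a path along which the set of ramparts containing the moving point is constant.
The fan consists of the closures of the equivalence classes and their faces.

\begin{lemma}\label{walls to fans}
Let $\Sigma$ and $\Sigma'$ be positive diagonal matrices.
If there is a constant $C$ such that $\ell_B(\Sigma\lambda)\le C\ell_{B'}(\Sigma'\lambda)$ for all $\lambda\in\R^I$, then $\Sigma^{-1}\cS(B)$ refines $(\Sigma')^{-1}\cS(B')$.
\end{lemma}
\begin{proof}
Pull both diagrams back to the coordinates $\lambda$.
By hypothesis, each wall for $B'$ is covered by finitely many walls for $B$.
Walls are closed and of codimension~$1$, so it is already covered by those that lie in its own hyperplane.

Let $\sigma$ be a path along which the set of ramparts for $B$ is constant.
By the previous paragraph, if a wall for $B'$ meets $\sigma$, then its hyperplane contains all of~$\sigma$.
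Fix $k$ and a point $p=\sigma(t)$, and work modulo degrees greater than $k$.
By Lemma~\ref{positive}, the middle factor of $g_{B'}$ at $p$ involves only degrees whose hyperplanes contain $\sigma$.
By \eqref{local} and Lemma~\ref{positive}, the union $U_k$ of the walls for $B'$ of order at most $k$ is therefore invariant, near $p$, under translation by $\sigma(t')-\sigma(t)$ for $t'$ near $t$.

Let $H$ be a hyperplane containing $\sigma$.
The union $H_k$ of the walls for $B'$ in $H$ of order at most $k$ is the closure of the interior of $U_k\cap H$ in $H$.
So $H_k$ has the same local invariance, and $\{t:\sigma(t)\in H_k\}$ is open and closed.
As this holds for all $H$ and $k$, the set of ramparts for $B'$ is constant along $\sigma$.
Each equivalence class for $B$ thus lies in a class for $B'$.
\end{proof}

\section{Refinement of scattering fans}\label{scat sec}

\subsection{Covers}
Fix a partition of $I$ into \newword{blocks} $I_1,\ldots,I_r$ such that $b_{ij}\ge0$ whenever $i\in I_s$, $j\in I_t$ and $s<t$.

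\begin{definition}\label{cover def}
A \newword{cover} of $B$ is a skew-symmetrizable integer matrix $\tB=[\tilde b_{vw}]$ on a countable set $\tilde I$, with finitely many nonzero entries in each column, together with a surjection $\pi:\tilde I\to I$ satisfying two conditions.
\begin{enumerate}
\item[(i)] The submatrix on $\pi^{-1}(I_s)$ is a direct sum of matrices, called \newword{sheets}, each of which $\pi$ identifies with $B_{I_s}$.
\item[(ii)] If $\pi(w)=j$ and $i\in I$, then the entries $\tilde b_{vw}$ with $\pi(v)=i$ are all nonnegative or all nonpositive, and their sum is $b_{ij}$.
\end{enumerate}
For $\theta\in\R^I$, define $\tilde\theta\in\R^{\tilde I}$ by $\tilde\theta_v=\theta_{\pi(v)}$.
\end{definition}

\begin{prop}\label{cover prop}
If $\tB$ is a cover of $B$, then $\ell_B(\theta)=\min_T\ell_{\tB_T}(\tilde\theta|_T)$, where $T$ ranges over the finite subsets of $\tilde I$.
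If $\tilde I$ is finite, then $\ell_B(\theta)=\ell_{\tB}(\tilde\theta)$.
\end{prop}
\begin{proof}
Let $\tilde R$ be the completion of $\Q[x_v^{\pm1},y_v:v\in\tilde I]$ with respect to total degree in the $y_v$, and define $\hy_w\in\tilde R$ using $\tB$.
Give $y_v$ the degree $e_{\pi(v)}\in\N^I$.
The continuous derivations of $\tilde R$ that kill the $y_v$ and raise degree form a complete Lie algebra $\mathfrak g$ graded by $\N^I\setminus\{0\}$.
The map $\pi$ induces a graded ring homomorphism $\tilde R\to R$.
By (ii), it sends $\hy_w$ to $\hy_{\pi(w)}$.

Define $\tilde g_s\in\exp\mathfrak g$ as follows.
If $v$ is in a sheet over $I_s$, then $\tilde g_s$ multiplies $x_v$ by the power series by which $g_{I_s}$ multiplies $x_{\pi(v)}$, evaluated at the $\hy_w$ of that sheet.
All other $x_v$ are fixed.
Put $\tilde g=\tilde g_r\cdots\tilde g_1$.
Then:
\begin{enumerate}
\item[(a)] $\pi\circ\tilde g=g_B\circ\pi$.
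\item[(b)] For finite $T$, setting $y_v=0$ for $v\notin T$ turns $\tilde g$ into $g_{\tB_T}$.
\end{enumerate}
Here (a) follows from Lemma~\ref{sub}(2).
For (b), apply Lemma~\ref{sub}(1) to each sheet and Lemma~\ref{sub}(2) to the partition of $T$ by sheets.
Both relations pass to the middle factors at $\theta$.
Indeed, the specialization in (b) is a graded homomorphism, and the pairs of derivations $(\tilde\xi,\xi)$ with $\pi\tilde\xi=\xi\pi$ form a graded Lie algebra whose group contains $(\tilde g,g_B)$.

Let $\tilde\ell$ be the least total degree occurring in $\log\tilde g_0^\theta$.
Each homogeneous component of $\tilde g^\theta_0(x_v)$ involves finitely many variables.
So (b) and Lemma~\ref{positive} show that $\tilde\ell=\min_T\ell_{\tB_T}(\tilde\theta|_T)$, and that $\tilde\ell=\ell_{\tB}(\tilde\theta)$ if $\tilde I$ is finite.
By (a), $\ell_B(\theta)\ge\tilde\ell$.
Conversely, if $\tilde\ell<\infty$, choose $v$ such that the component $p$ of degree $\tilde\ell$ in $\tilde g_0^\theta(x_v)/x_v$ is nonzero.
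Lemma~\ref{positive}, applied to a large enough $T$, shows that all coefficients of $p$ have the same sign.
Hence $\pi(p)\neq0$, and (a) gives $\ell_B(\theta)\le\tilde\ell$.
\end{proof}

\subsection{Changing edges that are not on oriented cycles}

\begin{theorem}\label{orders}
Suppose $B$ dominates $B'$ and no changed edge lies on an oriented cycle of $B$.
Then $\ell_B(\theta)\le\ell_{B'}(\theta)$ for all $\theta$, and $\cS(B)$ refines $\cS(B')$.
\end{theorem}
\begin{proof}
Take the blocks to be the strongly connected components of $B$, suitably ordered.
Then $B$ and $B'$ agree on each block.
We construct a cover of $B$ that has $B'$ as a principal submatrix.

Start with the matrix $B'$, with $\pi$ the identity.
At each stage we will have a finite exchange matrix satisfying (i), and satisfying (ii) except that the sums may lie anywhere between $0$ and $b_{ij}$.
For each existing index $w$, over $j$ say, and each $i$ outside the block of $j$, let $q=|b_{ij}|-\sum_{\pi(v)=i}|\tilde b_{vw}|$.
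Adjoin $q$ new sheets over the block of $i$.
Join each of them to the existing matrix by a single edge, from its index $v$ over $i$ to $w$, with $\tilde b_{vw}=-\tilde b_{wv}=\operatorname{sgn}(b_{ij})$.

The weakened form of (ii) holds at $v$, because $b_{ji}$ is nonzero and opposite in sign to $b_{ij}$.
The new matrix is skew-symmetrizable, because we can scale the skew-symmetrizer of the new sheet so that it takes the same value at $v$ as the existing one does at $w$.
After this stage, (ii) holds exactly at all the old indices, and they acquire no further neighbors.
The union over all stages is the desired cover.

Proposition~\ref{cover prop}, with $T$ the original copy of $I$, gives $\ell_B(\theta)\le\ell_{B'}(\theta)$.
Now apply Lemma~\ref{walls to fans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scat cycles}]
If one matrix $D$ skew-symmetrizes both $B$ and $B'$, then Theorem~\ref{orders} says that $\ScatFan^T(B)$ refines $\ScatFan^T(B')$.
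Apply this to $B^T$ and $(B')^T$.
\end{proof}

\subsection{The acyclic case}\label{acyclic sec}
When the skew-symmetrizers differ, Theorem~\ref{orders} compares the two fans in different coordinates from those of Theorem~\ref{scat acyclic}.
We correct this by passing to Langlands duals.

Let $B$ be acyclic, and take the blocks to be singletons.
A finite skew-symmetric cover of $B$ is the same as a finite quiver $Q$ over $I$ in which each vertex over $j$ receives $[b_{ij}]_+$ arrows from the fiber over $i$ and sends $[-b_{ij}]_+$ arrows to that fiber.
We call the cover \newword{symmetric} if it is equipped with a finite group $\Gamma$ of automorphisms whose orbits on vertices are the fibers.

There is always a symmetric cover with $\Gamma$ cyclic.
Scale $D$ so that the $\delta_i=1/d_i$ are integers, and let the fiber over $i$ be $\Z/\delta_i\Z$.
If $b_{ij}>0$, then $\delta_jb_{ij}=\delta_i|b_{ji}|$.
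For each residue $a$ modulo this number, draw an arrow from $a\bmod\delta_i$ to $a\bmod\delta_j$.
The group $\Gamma$ is generated by adding $1$ to all residues.

For a weight $\theta$ on the vertices of a quiver, write $\theta(M)=\theta\cdot\udim M$.
A complex representation $M$ is \newword{$\theta$-semistable} if $\theta(M)=0$ and $\theta(E)\le0$ for every quotient $E$ of $M$.
A nonzero semistable $M$ is \newword{$\theta$-stable} if the inequality is strict for $E\ne0,M$.
We use the following known result.

\begin{theorem}\label{bridgeland}
If $\tB$ is the skew-symmetric matrix of a finite acyclic quiver, then $\ell_{\tB}(\theta)$ is the least total dimension of a nonzero $\theta$-semistable representation.
\end{theorem}

Indeed, by \cite[Theorems~1.1, 1.4 and~1.5]{Bridgeland}, the weights admitting nonzero semistable representations form, order by order, a union of walls, and the cluster wall functions are generating functions for Euler characteristics of moduli spaces of framed semistable representations.
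These spaces have no odd cohomology \cite{ER}, so their Euler characteristics are positive when they are nonempty.

\begin{prop}\label{langlands}
If $B$ is acyclic, then there is a constant $C$ such that
\[C^{-1}\ell_{-B^T}(\lambda)\le\ell_B(D\lambda)\le C\,\ell_{-B^T}(\lambda)\qquad\text{for all }\lambda\in\R^I.\]
\end{prop}
\begin{proof}
Let $(Q,\Gamma)$ be the cyclic cover above, and let $\Lambda$ be the skew group algebra $\C Q\rtimes\Gamma$.
This algebra is hereditary \cite{RR}, so it is Morita equivalent to the path algebra of its Ext-quiver $Q^*$.
Induction and restriction between $\C Q$ and $\Lambda$ are exact, and adjoint on both sides.
The simple $\Lambda$-modules $S_{i,\chi}$ are indexed by $i\in I$ and a character $\chi$ of the stabilizer of a vertex $v$ over $i$.
They satisfy
\[\Res S_{i,\chi}=\bigoplus_{\pi(w)=i}S_w,\qquad\Ind S_v=\bigoplus_\chi S_{i,\chi}.\]
In $Q^*$, the number of arrows from the vertices over $i$ to a vertex $(j,\chi)$ is thus
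\[\dim\Ext^1_\Lambda(\Ind S_v,S_{j,\chi})=\sum_{\pi(w)=j}\dim\Ext^1_Q(S_v,S_w)=[-b_{ji}]_+.\]
In the same way, the number of arrows in the opposite direction is $[b_{ji}]_+$.
So $Q^*$ is a cover of $-B^T$.

Let $\theta=D\lambda$.
Since $\tilde\theta(\Res S_{i,\chi})=\delta_i\theta_i=\lambda_i$, we have $\tilde\theta(\Res M)=\tilde\lambda(M)$ for every $\Lambda$-module $M$.
Moreover, $M$ is $\tilde\lambda$-semistable if and only if $\Res M$ is $\tilde\theta$-semistable.
One direction is clear.
For the other, the subrepresentations of $\Res M$ on which $\tilde\theta$ is minimal are closed under sums, so the largest of them is $\Gamma$-stable and hence is a $\Lambda$-submodule.

If $N$ is a $\tilde\theta$-semistable representation of $Q$, then so is $\Res\Ind N=\bigoplus_{\gamma\in\Gamma}\gamma N$, and hence $\Ind N$ is $\tilde\lambda$-semistable.
Thus both functors preserve semistability.
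They multiply lengths by at most $|\Gamma|$.
The result follows, with $C=|\Gamma|$, from Theorem~\ref{bridgeland} and Proposition~\ref{cover prop} applied to $Q$ and $Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scat acyclic}]
The ``only if'' direction is Theorem~\ref{necessary}(1), proved below.
Suppose $B$ dominates $B'$, and let $D'$ skew-symmetrize $B'$.
Then $B'$ is acyclic and $-B^T$ dominates $-(B')^T$.
Proposition~\ref{langlands} and Theorem~\ref{orders} give
\[\ell_B(D\lambda)\le C\,\ell_{-B^T}(\lambda)\le C\,\ell_{-(B')^T}(\lambda)\le CC'\,\ell_{B'}(D'\lambda).\]
By Lemma~\ref{walls to fans}, $\ScatFan^T(B)$ refines $\ScatFan^T(B')$.
Apply this to $B^T$ and $(B')^T$.
\end{proof}

\subsection{Necessary conditions}
The \newword{mutation map} $\eta^B_k:\R^I\to\R^I$ negates $\lambda_k$ and, for $j\neq k$, replaces $\lambda_j$ by
\[\lambda_j+[\lambda_k]_+[b_{kj}]_+-[-\lambda_k]_+[-b_{kj}]_+.\]
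It carries the cones of $\F_B$ bijectively to those of $\F_{\mu_k(B)}$ \cite{universal}, and the cones of $\ScatFan(B)$ bijectively to those of $\ScatFan(\mu_k(B))$ \cite[Section~4]{scatfan}.
Both kinds of fan contain the nonnegative orthant $O$ and its negative as cones.
We use nothing else, so one proof covers both.

\begin{proof}[Proof of Theorem~\ref{necessary}]
(1) The cone $C_k=(\eta_k^B)^{-1}(O)$ of the fan for $B$ is defined by $\lambda_k\le0$ and $\lambda_j\ge-\lambda_k[-b_{kj}]_+$ for $j\ne k$.
Its interior meets the interior of the corresponding cone $C'_k$ for $B'$, so refinement forces $C_k\subseteq C'_k$.
This says that $[-b_{kj}]_+\ge[-b'_{kj}]_+$ for all $j$.
Using $-O$ in place of $O$ gives $[b_{kj}]_+\ge[b'_{kj}]_+$.
These inequalities say that $B$ dominates $B'$.

(2) Let the cycle be $i_1\to\cdots\to i_p\to i_1$, with the edge $i_p\to i_1$ erased.
Mutate both matrices at $i_2,\ldots,i_{p-1}$ in turn.
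At each step, the two matrices agree in the row and column being mutated.
Hence their mutation maps agree and their difference is unchanged.
A refinement between the original fans would therefore give a refinement between the final fans.
The cycle is chordless, so in $B'$ it becomes a path, and the final $(i_1,i_p)$-entry for $B'$ is $b=b_{i_1i_2}\cdots b_{i_{p-1}i_p}>0$.
The final entry for $B$ is $b+b_{i_1i_p}<b$.
This contradicts (1).
\end{proof}

\section{Mutation-linear maps and refinement of the mutation fan}\label{mut sec}
We refer to \cite[Section~2]{dom} for mutation-linear algebra, and use the following results.
\begin{itemize}
\item $\ScatFan(B)$ refines $\F_B$ for every $B$ \cite[Theorem~4.10]{scatfan}.
The two fans coincide in finite type and in affine type; see \cite[Theorem~2.10]{affscat} and the discussion following it.
\item $\R^B$ has a positive basis in finite type \cite[Theorem~10.12]{universal} and in affine type \cite[Theorem~4.1]{affuniv}.
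\item If the identity $\R^B\to\R^{B'}$ is mutation-linear, then $\F_B$ refines $\F_{B'}$.
The converse holds when $\R^B$ has a positive basis \cite[Sections~2.3 and~3.1]{dom}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{affine}]
Since $D^{-1}B^TD=-B$, the formula for mutation maps shows that $D\cdot\F_{B^T}=\F_{-B}=-\F_B$ for any exchange matrix $B$.
Hence $\cS(B')$ refines $-\F_{B'}$.
For $B$ of finite or affine type, we have $\cS(B)=-\F_B$.
By Theorem~\ref{orders}, $\F_B$ refines $\F_{B'}$.
As $\R^B$ has a positive basis, the identity map is mutation-linear.
\end{proof}

\section{Morphisms of cluster algebras}\label{hom sec}
From now on $B$ is acyclic and dominates $B'$, except in Example~\ref{cycle ex}.
We take $I=\{1,\ldots,r\}$, with $b_{ij}\ge0$ for $i<j$.

\subsection{The homomorphism}
Mutate the initial seed of $\A(B)$ at $r,r-1,\ldots,1$ in turn, and call the new cluster variables $a_r,\ldots,a_1$.
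Each column of the extended exchange matrix is nonnegative when it is mutated, so these mutations only change signs.
Writing $u_k=x_ka_k$, the exchange relations are
\begin{equation}\label{u rel}
u_k=1+y_k\prod_{i<k}x_i^{b_{ik}}\prod_{i>k}a_i^{-b_{ik}}=1+\hy_k\prod_{i>k}u_i^{-b_{ik}}.
\end{equation}
The $\g$-vector of $a_k$ is $-e_k$.
Since $\{x_1,\ldots,x_k,a_{k+1},\ldots,a_r\}$ is a cluster and cluster monomials are theta functions \cite[Theorem~4.9]{GHKK}, we have
\begin{equation}\label{z formula}
z_k=\prod_{i<k}x_i^{b_{ik}-b'_{ik}}\prod_{i>k}a_i^{b'_{ik}-b_{ik}},
\qquad
\nu_\z(\hy'_k)=\hy_k\prod_{i>k}u_i^{b'_{ik}-b_{ik}}.
\end{equation}

The next lemma is known when the coefficients are inverted \cite{BN}.
We give a proof because we do not invert them.

\begin{lemma}\label{generators}
$\A(B)$ is generated as a ring by the elements $x_k$, $a_k$ and $y_k$.
\end{lemma}
\begin{proof}
Let $\cP$ be the ring they generate, and let $L=\Z[x_i^{\pm1},y_i]$.
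By the Laurent phenomenon \cite[Proposition~11.2]{ca2}, $\cP\subseteq\A(B)\subseteq L$.

Mutating the initial seed at $k$ produces $x_k^*=(X+Y)/x_k$, where $X=\prod_{i>k}x_i^{-b_{ik}}$ and $Y=y_k\prod_{i<k}x_i^{b_{ik}}$.
By \eqref{u rel}, $x_ka_kX=X+Y\prod_{i>k}u_i^{-b_{ik}}$.
If $b_{ik}<0$, then $b_{ki}>0$, so $u_i\equiv1$ modulo $x_k\cP$.
Hence $X+Y\in x_k\cP$, that is, $x_k^*\in\cP$.
Once the coefficients are inverted, an acyclic cluster algebra is generated by the $x_k$ and $x_k^*$ \cite[Theorem~1.20]{ca3}.
It therefore suffices to show that $\cP\cap y_kL=y_k\cP$ for each $k$.

The monomials $s_m=\prod_ix_i^{[m_i]_+}a_i^{[-m_i]_+}$, for $m\in\Z^I$, span $\cP$ over $\Z[y_1,\ldots,y_r]$.
To see this, give $x_k$ weight $q^k$, give $a_k$ weight $q^{r+1-k}$, and give $y_k$ weight $0$, for large $q$.
Rewriting $x_ka_k$ by \eqref{u rel} then lowers weight.
Also, $s_m\equiv x^m$ modulo $(y_1,\ldots,y_r)$.
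If $\sum_mc_m(y)s_m$ vanishes at $y_k=0$, then the terms of lowest degree in $y$ show that every $c_m$ vanishes at $y_k=0$.
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
We claim that $\nu_\z(a'_k)=a_k$, and argue by descending induction on $k$.
Apply $\nu_\z$ to the relation \eqref{u rel} for $B'$.
By induction and \eqref{z formula},
\[x_k\,\nu_\z(a'_k)=1+y_kz_k\prod_{i<k}x_i^{b'_{ik}}\prod_{i>k}a_i^{-b'_{ik}}=x_ka_k.\]
This proves the claim, and Lemma~\ref{generators} for $B'$ gives $\nu_\z(\A(B'))\subseteq\A(B)$.
The map preserves $\g$-vectors by the choice of $z_k$.
Finally, $z_k$ is congruent to a Laurent monomial in the $x_i$ modulo $(y_1,\ldots,y_r)$.
So $\nu_\z$ acts on terms of lowest degree in $y'$ by an injective monomial substitution, and is therefore injective.
\end{proof}

\subsection{Cluster variables}
Let $Q$ be a finite acyclic quiver.
Write $P_v$ for its indecomposable projective representations, and put $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$, which depends only on dimension vectors.
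A representation is \newword{rigid} if it has no self-extensions, and \newword{exceptional} if it is also indecomposable.
Given a projective resolution $0\to P^1\to P^0\to M\to0$, let $\g(M)=[P^1]-[P^0]$, in the basis $[P_v]$.
Let $\Gr^e(M)$ be the variety of quotients of $M$ with dimension vector $e$, and define
\[F_M=\sum_e\chi(\Gr^e(M))\,\hy^e,\qquad X_M=x^{\g(M)}F_M.\]
Then $F_{M\oplus N}=F_MF_N$.
The non-initial cluster variables for $Q$ are the $X_M$ with $M$ exceptional, and several of them lie in one cluster if and only if the direct sum of the representations is rigid \cite{CK,DWZ}.

Suppose $(Q,\Gamma)$ is a symmetric cover of $B$, and write $\overline M=\bigoplus_{\gamma\in\Gamma}\gamma M$.
Let $\pi$ also denote the substitution $x_v\mapsto x_{\pi(v)}$, $y_v\mapsto y_{\pi(v)}$, and the summation of vectors over fibers.
Every sequence of mutations of $B$ lifts to a sequence of mutations of $Q$ at whole fibers, compatibly with $\pi$ \cite{Dupont,Demonet}.
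(To include principal coefficients, apply this to the framed quiver, which is also acyclic.)
Consequently:
\begin{equation}\label{fold}
\parbox{0.8\textwidth}{Every non-initial cluster variable of $\A(B)$ is $\pi(X_M)$ for some exceptional $M$ such that $\overline M$ is rigid.}
\end{equation}
For any $M$, the vectors $m=\pi\g(M)$ and $\beta=\pi\udim M$ determine each other, since
\begin{equation}\label{g dim}
m_j=-\beta_j+\sum_{i<j}|b_{ji}|\,\beta_i.
\end{equation}
Also, $F_{P_w}=1+\hy_w\prod_{w\to v}F_{P_v}$.
Comparing with \eqref{u rel} gives $\pi(F_{P_w})=u_{\pi(w)}$ and $\pi(X_{P_w})=a_{\pi(w)}$.

\begin{lemma}\label{girth}
For every $c$, the matrix $B$ has a symmetric cover whose underlying multigraph has no cycle of length at most $c$.
\end{lemma}
\begin{proof}
We may assume $B$ is connected.
A component of the cyclic cover, with its stabilizer, is a connected symmetric cover.
Its fundamental group is free of finite rank, hence residually finite.
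So for large $q$, the intersection of all subgroups of index at most $q$ avoids the finitely many conjugacy classes of short reduced closed paths.
This intersection is characteristic and has finite index.
The corresponding covering graph is finite and has no short cycles, and all automorphisms lift to it.
The lifts, which include the deck transformations, are transitive on the fibers over $I$.
\end{proof}

The heart of Theorem~\ref{variables} is the following proposition.

\begin{prop}\label{stable}
Let $x'$ be a cluster variable of $\A(B')$ other than the $x'_k$ and $a'_k$, with $\g$-vector $m$.
There are a symmetric cover $Q$ of $B$, a weight $\theta\in\R^I$, and a $\tilde\theta$-stable representation $M$ of $Q$ such that $\pi\g(M)=m$ and $\pi(X_M)=\nu_\z(x')$.
\end{prop}
\begin{proof}
\emph{Construction of $M$.}
Let $Q'$ be a symmetric cover of $B'$, and write $x'=\pi(X_N)$ as in \eqref{fold}.
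The representation $N$ is not projective.
Let $T$ be the full subquiver on the vertices reachable by oriented paths from the support of $N$.
It is connected.
By \eqref{g dim} it has at most $c$ vertices, for a constant $c$ independent of $Q'$.
By Lemma~\ref{girth}, we can choose $Q'$ so that $T$ is a tree.

Choose a symmetric cover $Q$ of $B$ with no cycle of length at most $c+r$.
A vertex of $T$ over $j$ has at most $|b'_{ij}|\le|b_{ij}|$ neighbors over $i$.
We can therefore map $T$ to $Q$ over $I$, one vertex at a time, so that the map is injective on the arrows at each vertex.
Since $Q$ has no short cycles, this embeds $T$ as a full subquiver, and no oriented path of $Q$ leaves $T$ and returns.

For a representation $E$ of $T$, put
\[P(E)=\bigoplus_{v\to w}E_v\otimes P_w,\]
where the sum is over the arrows of $Q$ with $v\in T$ and $w\notin T$.
This projective representation is supported outside $T$.
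Let $E^Q$ be the representation of $Q$ that is $E$ on $T$ and $P(E)$ outside $T$, with each arrow $v\to w$ above acting by the inclusion of $E_v$ at the top of its summand.
The functor $E\mapsto E^Q$ is exact.
For $v\in T$, the projective $P'_v$ of $Q'$ is supported on $T$, and the functor sends it to $P_v$.
Put $M=N^Q$.
Then $\pi\g(M)=m$.

\emph{The character of $M$.}
The quotients of $M$ are exactly the $E^Q/W$, where $E$ is a quotient of $N$ and $W$ is a subrepresentation of $P(E)$.
Taking Euler characteristics,
\[F_M=\sum_e\chi(\Gr^e(N))\,\hy^e\prod_{v\to w}F_{P_w}^{\,e_v}.\]
The subquiver $T$ contains every arrow of $Q'$ that starts in $T$.
So for $i>k$, a vertex of $T$ over $k$ sends exactly $b'_{ik}-b_{ik}$ arrows of $Q$ to vertices over $i$ outside $T$.
Since $\pi(F_{P_w})=u_{\pi(w)}$, comparison with \eqref{z formula} gives $\pi(X_M)=\nu_\z(x')$.

\emph{A weight for $N$.}
Following Schofield \cite{Schofield}, define $\theta'(E)=\langle E,\overline N\rangle-\langle\overline N,E\rangle$ on representations of $Q'$.
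This weight is constant on fibers, and $\theta'(N)=0$ by symmetry.
Let $E\ne0,N$ be a quotient of $N$.
Then $\Ext^1(\overline N,E)=0$, so $\langle\overline N,E\rangle>0$.
As $\overline N$ is rigid, every nonzero map $N\to\gamma N$ is injective or surjective \cite[Lemma~4.1]{HR}, and hence is an isomorphism.
So $\Hom(E,\overline N)=0$ and $\langle E,\overline N\rangle\le0$.
Thus $N$ is $\theta'$-stable.

A weight that is constant on fibers can be specified by assigning arbitrary values $p_j=\theta'(P'_w)$, where $\pi(w)=j$.
In these terms, $\theta'(N)=-\sum_jm_jp_j$.
Since $N$ is indecomposable and not projective, $\Hom(\overline N,P'_w)=0$, and so
\[p_j=\dim\overline N_w+\dim\Ext^1(\overline N,P'_w)\ge0.\]
If $j_0$ is the least index over which $N$ is nonzero, then $p_{j_0}>0$, and $m_{j_0}\ne0$ by \eqref{g dim}.
Increase every other $p_j$ slightly, and adjust $p_{j_0}$ to keep $\theta'(N)=0$.
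Now all the $p_j$ are positive, and $N$ is still stable.

\emph{A weight for $M$.}
Define $\theta\in\R^I$ by $\tilde\theta(P_w)=p_{\pi(w)}$ for all vertices $w$ of $Q$.
Projective resolutions show that $\tilde\theta(E^Q)=\theta'(E)$, so $\tilde\theta(E^Q/W)=\theta'(E)-\tilde\theta(W)$.
Each $W$ is projective, being a subrepresentation of a projective, so $\tilde\theta(W)>0$ unless $W=0$.
Hence $M$ is $\tilde\theta$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variables}]
The ``only if'' direction holds because $\nu_\z$ preserves $\g$-vectors.
Conversely, suppose the $\g$-vector $m$ of $x'$ lies in the $\g$-vector fan of $B$.
We know that $\nu_\z(x'_k)=x_k$ and $\nu_\z(a'_k)=a_k$, so we may assume that Proposition~\ref{stable} applies to $x'$.

The vector $m$ spans a ray of $\ScatFan^T(B')$.
By Theorem~\ref{scat acyclic}, the $\g$-vector cone of $B$ containing $m$ in its relative interior lies in a cone of $\ScatFan^T(B')$, and hence in that ray.
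The $\g$-vectors of cluster variables are primitive, so $m$ is the $\g$-vector of a cluster variable $x$ of $\A(B)$.
This variable is not initial, because $m$ has a negative entry.

Take $Q$, $\theta$ and $M$ as in Proposition~\ref{stable}, and write $x=\pi(X_V)$ as in \eqref{fold}.
By \eqref{g dim}, $\pi\udim V=\pi\udim M$.
So $\overline V$ and $\overline M$ have the same dimension vector.
Now $\overline M$ is $\tilde\theta$-semistable, semistability is an open condition, and the rigid representation $\overline V$ has a dense orbit.
Hence $\overline V$ is $\tilde\theta$-semistable, and so is $V$.

Since $\langle\overline V,\overline M\rangle=\langle\overline V,\overline V\rangle>0$, there is a nonzero map $V\to\gamma M$ for some $\gamma\in\Gamma$.
A nonzero map from a semistable representation to a stable one is surjective.
The total dimensions agree, so this map is an isomorphism.
Therefore $\nu_\z(x')=\pi(X_M)=\pi(X_V)=x$.
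\end{proof}

\subsection{Two examples}
The first example shows that the second part of Phenomenon~4 can fail in acyclic affine type.

\begin{example}\label{affine ex}
Let $B$ be skew-symmetric with $b_{12}=b_{23}=b_{13}=1$.
It is acyclic of affine type and comes from an annulus.
Obtain $B'$ by erasing the edge $\{1,3\}$.
The cluster variable of $\A(B')$ with $\g$-vector $m=(-1,0,1)$ is $x'=(x'_1)^{-1}x'_3(1+\hy'_1+\hy'_1\hy'_2)$.
By \eqref{z formula},
\[\nu_\z(x')=x_1^{-1}x_3\bigl(1+\hy_1(1+\hy_2)(1+\hy_3)\bigr).\]
By Lemma~\ref{sub}(1), setting $y_2=0$ in the theta function $\vartheta_m$ for $B$ gives the theta function for $B_{\{1,3\}}$, which is $x_1^{-1}x_3(1+\hy_1)$.
Setting $y_2=0$ in $\nu_\z(x')$ leaves the additional term $x_1^{-1}x_3\hy_1\hy_3$.
So $\nu_\z(x')$ is not a theta function.
\end{example}

The second example shows that acyclicity cannot be dropped from Theorem~\ref{hom}.

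\begin{example}\label{cycle ex}
Let $B$ be skew-symmetric with $b_{12}=b_{23}=b_{31}=1$, and obtain $B'$ by erasing the edge $\{1,3\}$.
Then $z_3=x_1^{-1}(1+\hy_1+\hy_1\hy_2)$.
The cluster variable $(1+y'_3x'_2)/x'_3$ is sent to
\[x_3^{-1}(1+\hy_3+\hy_3\hy_1)+y_1y_2y_3\,x_3^{-1}.\]
The first summand is a cluster variable of $\A(B)$.
The second is not a Laurent polynomial in the cluster obtained by mutating at $3$.
So the image is not in $\A(B)$.
\end{example}

\end{document}
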